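\documentclass[11pt,reqno,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\V}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\F}{\mathsf F}
\newcommand{\T}{\mathsf T}
\newcommand{\ba}{\mathbf a}

\title{\bf A No-Ghost Theorem for Linearised Quantum Gravity\\ on de Sitter Space via Complete Gauge Fixing}
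\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper proves a no-ghost theorem for Higuchi's quantisation of linearised gravity and matter on global de Sitter space, in every dimension $1+d\geq3$ and for all unitary masses and spins. It applies to every multi-particle sector whose total decay rate exceeds $d$, hence to all but finitely many sectors of Fock space. There, the group-averaging form converges on smooth wavefunctions, is non-negative, and vanishes precisely on the states produced by the de Sitter charges. It is therefore a positive-\emph{definite} inner product on the coinvariants, and every continuous solution of the constraints is a limit of group averages. The proof combines a complete gauge fixing of the de Sitter group, obtained from an operator-valued Poincar\'e--Hopf formula on hyperbolic space, with a deformation argument. We also treat Hadamard vectors with unbounded particle number, and show that positivity fails without the Hadamard condition.
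\end{abstract}

\tableofcontents

\section{Introduction}

Linearised gravity on a closed universe is subject to more constraints than its field equations suggest. A linear gauge theory is described by an operator $\mathsf P$, giving the dynamics, and an operator $\mathsf K$, generating the gauge transformations, with $\mathsf P\mathsf K=0$, see~\cite{HS}. For gravity, $\ker(\mathsf K)$ consists of the Killing fields of the background. These are invisible at linear order. If the Cauchy surfaces are compact, however, their quadratic charges must vanish~\cite{FM}, and quantum states must be invariant under the isometries~\cite{Mon,Hig1}. The most prominent instance is global de Sitter space of dimension $1+d$, with symmetry group $G=\mathrm{Spin}_0(1,d+1)$. Here the vacuum is the only invariant vector in Fock space, so the constraints cannot be imposed by passing to a subspace.

Higuchi~\cite{Hig2} proposed instead to replace the Fock inner product by its \emph{group average}
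\begin{equation}\label{eq:B}
B(v,u):=\int_G\langle v,U(g)u\rangle\,\dd g\,,
\end{equation}
where $U$ is the representation of $G$ on Fock space. This prescription underlies current work on the Hilbert space and the observables of de Sitter quantum gravity~\cite{CLPW,CCGPR,KMYZ}. Let $\V$ be a space of test states and let $\g\V$ be the span of the states obtained by applying a de Sitter charge to an element of $\V$. These states are pure gauge, and the gauge classes form the space of \emph{coinvariants} $\V/\g\V$. For the prescription to turn this space into a pre-Hilbert space, three properties are needed:
\begin{itemize}\itemsep0em
\item[1.] The integral \eqref{eq:B} converges.
\item[2.] There are no states of negative norm.
\item[3.] The only states of zero norm are those in $\g\V$.
\end{itemize}
As in string theory~\cite{GT}, we call the conjunction of these statements a \emph{no-ghost theorem}. The third ensures that group averaging does not lose solutions of the constraints. The last two are delicate, for the following reasons:
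\begin{itemize}\itemsep0em
\item[1.] The group $G$ is not amenable, so an integrable function of positive type may have a negative integral.
\item[2.] Light fields, and gravitons for $d\geq5$, carry non-tempered representations. Their inner products are non-local on the conformal boundary.
\item[3.] The action of $G$ on configurations of boundary points is not proper. In general the constraints have infinitely many independent solutions in each sector, and some of them are supported where points collide. An example is the Chern--Simons functional $\int A_1\wedge\dd A_2\wedge\dd A_3$ for three photons in $d=5$.
\end{itemize}

Our strategy is taken from Costeri, Murro, Schmid and Singh~\cite{CMSS}, who build on~\cite{MS,Ger}. They obtain states for linearised Yang--Mills theory from a \emph{complete gauge fixing}, that is, a projector whose kernel consists exactly of the pure gauge directions. Positivity is then verified in a model case and carried to the general one by a deformation. Their gauge parameter is determined only modulo $\ker(\mathsf K)$. We apply the same strategy to this residual symmetry, acting on the quantum states.

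\subsection{Main Results and Structure of the Paper}

A unitary representation of $G$ has \emph{decay rate} $\delta\geq0$ if the matrix coefficients of its smooth vectors are $O(e^{-\delta t})$ in the rapidity $t$, see Definition~\ref{def:rate}. Every representation has rate $0$. For a free particle, the supremum of the rates is the real part of the leading late-time weight of its gauge-invariant field.

\begin{maintheorem}
Let $d\geq2$ and let $\pi_1,\dots,\pi_N$ be unitary representations of $G$ with decay rates $\delta_1,\dots,\delta_N$ such that
\begin{itemize}\itemsep0em
\item[(a)] $\delta_1+\dots+\delta_N>d$;
\item[(b)] $\pi_i$ is irreducible whenever $\delta_i>d/2$.
\end{itemize}
Let $\V$ be the Fr\'echet space of vectors in $\pi_1\otimes\dots\otimes\pi_N$ that are smooth for $G^N$, and let $U$ be the diagonal action of $G$. Then the following hold:
\begin{itemize}\itemsep0em
\item[(i)] The integral \eqref{eq:B} converges absolutely and defines a continuous Hermitian form on $\V$.
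\item[(ii)] $B(u,u)\geq0$ for all $u\in\V$.
\item[(iii)] $B(u,u)=0$ if and only if $u\in\g\V$. In particular, $\g\V$ is closed and $B$ is positive definite on $\V/\g\V$.
\item[(iv)] For every continuous $G$-invariant linear functional $\ell$ on $\V$, there are $w_n\in\V$ such that $B(w_n,u)\to\ell(u)$ for all $u\in\V$.
\end{itemize}
The same is true for the subspaces of $\V$ that are symmetric or antisymmetric in identical factors.
\end{maintheorem}

Assumption (a) holds for any three particles in tempered representations, for two gravitons if $d=3$, and for more than $d/2$ gravitons if $d\geq4$. In each case one may add an arbitrary unitary representation as a further factor, for instance the Hilbert space of interacting matter. Corollary~\ref{cor:Fock} extends the result to Hadamard vectors with unbounded particle number. Neither (a) nor the smoothness in each factor can be dropped, see Remark~\ref{rem:sharp} and Proposition~\ref{prop:ghost}. We make no claim about the finitely many sectors of Fock space that violate (a), nor about higher orders in Newton's constant.

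The proof has three ingredients. The first is a microlocal partition of unity over the conformal boundary, Proposition~\ref{prop:partition}, which records the direction in which a state has been boosted. It is built from the Lie algebra alone and so applies to gauge fields without change.

The second is the complete gauge fixing, Theorem~\ref{thm:gauge}. Placing copies of the partition along a lattice in hyperbolic space defines a random vector field whose probabilities are non-commuting operators. The Poincar\'e--Hopf formula for this field produces a Faddeev--Popov operator, and from it a continuous projector on $\V$ with kernel $\g\V$.

The last is a deformation argument, Proposition~\ref{prop:three}. For three non-tempered particles, fixing three boundary points shows that the rank of $B$ stays constant along the complementary series. Its signature is therefore that of the tempered end of the series, where positivity is manifest. The general case reduces to this one and to a known positivity argument for tempered factors.

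\paragraph{Structure of the Paper.} Section~\ref{sec:prelim} collects what we need about $G$ and its representations. Section~\ref{sec:quant} introduces Hadamard vectors and group averaging. Section~\ref{sec:gauge} constructs the complete gauge fixing. Section~\ref{sec:pos} establishes positivity, proves the Main Theorem and discusses its sharpness. Appendix~\ref{app} contains a lemma on functional calculus.

\subsection{Bibliographical Remarks}

Higuchi~\cite{Hig2} proved positivity for gravitons in four dimensions by constructing an orthonormal basis. A few other cases treated in this way are listed in~\cite{MM}. Giulini--Marolf~\cite{GM} showed that a convergent group average is essentially the only admissible inner product. Marolf--Morrison~\cite{MM} established convergence for scalars, photons and gravitons and left positivity open. For smooth wavefunctions of heavy scalars, photons or gravitons they required $d+1$ particles, and suspected that fewer suffice. Kaplan--Marolf--Yu--Zhao~\cite{KMYZ} recorded that positivity was still unproved for heavy scalars, with further gaps for light and spinning fields. The description by coinvariants is emphasised in~\cite[App.~B]{CLPW}, and a three-point gauge for the conformal group is used in~\cite{CCGPR}.

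The closest work is the recent paper of Marolf--Yu~\cite{MY}. They obtain positivity results, including for the principal and discrete series in two dimensions, and they find special states of smaller weight whose average converges absolutely but is negative. Statement (ii) of the Main Theorem may therefore overlap substantially with their results. We have not compared the hypotheses case by case, and we claim no priority for the cases treated there. Statements (iii) and (iv) and Theorem~\ref{thm:gauge} are the principal contribution of this paper. To the best of our knowledge they are new, outside the special cases in which explicit bases are available.

Several tools come from representation theory. Positivity in the presence of a tempered factor is due to He~\cite{He}, see also~\cite{HLS}, and Lemma~\ref{lem:CHH} is a version of the argument of Cowling--Haagerup--Howe~\cite{CHH}. Following a signature along the complementary series goes back to Knapp--Stein~\cite{KS}. For tempered representations and suitable spherical subgroups, where multiplicities are finite, an analogue of (iv) is proved in~\cite{SV}. Operator classes like those of Section~\ref{sec:micro} are used by Nelson--Venkatesh~\cite{NV}. Our gauge condition is modelled on the minimal vectors of Kempf--Ness~\cite{KN}. Reading the Faddeev--Popov identity as a degree is an idea of Hirschfeld~\cite{Hir}, and the transgression argument follows Chern~\cite{Chern}.

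\subsection{General Notation}
\begin{itemize}\itemsep0em
\item[$\bullet$] Hilbert spaces are separable, and inner products are antilinear in the first entry.
\item[$\bullet$] We set $\rho:=d/2$.
\item[$\bullet$] $\mathcal U_m(\mathfrak h)$ denotes the elements of degree at most $m$ in the complexified enveloping algebra of $\mathfrak h$. Lie algebra elements are identified with the operators representing them.
\item[$\bullet$] A representation is \emph{tempered} if it is weakly contained in the regular representation.
\end{itemize}

\section{Geometric Preliminaries on the de Sitter Group}\label{sec:prelim}

Let $K=\mathrm{Spin}(d+1)$ and let $\g=\mathfrak k\oplus\p$ be the Cartan decomposition. We equip $\g$ with the inner product $(\cdot,\cdot)$ given by the Killing form and the Cartan involution, scaled so that $\HH:=G/K$ has curvature $-1$. Let $o\in\HH$ be the base point and set $t(z):=\mathrm{dist}(o,z)$ and $t(g):=t(go)$. The group $G$ is unimodular, and $e^{-\delta t}$ is integrable on $G$ if and only if $\delta>d$.

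The unit sphere $\Sph\subset\p=T_o\HH$ is identified with the boundary of $\HH$. For $e\in\p$, the map $\mathrm{ad}\,e$ is symmetric. For $x\in\Sph$, its eigenvalues are $-1,0,1$, and we write
\[
\g=\g_-(x)\oplus\g_0(x)\oplus\g_+(x)\,,\qquad \q(x):=\g_0(x)\oplus\g_+(x)\,.
\]
The part of $e\in\p$ orthogonal to $x$ lies in $\g_-(x)\oplus\g_+(x)$, so its bracket with $\g_-(x)$ lies in $\g_0(x)$. Hence
\begin{equation}\label{eq:bracket}
([e,Y],Y')=-(e,x)\,(Y,Y')\qquad\text{for all } e\in\p\,,\quad Y,Y'\in\g_-(x)\,.
\end{equation}

\subsection{Sobolev Spaces and Decay Rates}

Consider a unitary representation of $G^N$ on $\cH$, with smooth vectors $\V$. Set $L:=1-\sum_aY_a^2$, where $(Y_a)$ is any orthonormal basis of $\g^N$. We use the following facts from~\cite{Nel,Good}. The operator $L$ is essentially self-adjoint on $\V$. If $\cH^s$ is the completion of $\V$ in the norm $\|u\|_s:=\|L^{s/2}u\|$, then $\V=\bigcap_s\cH^s$. For $s\in\mathbb N$, the norm $\|u\|_s$ is equivalent to $\sum_{j\le s}\sum\|Y_{a_1}\cdots Y_{a_j}u\|$. By duality it follows that, for all $s\in\mathbb Z$, elements of $\mathcal U_m(\g^N)$ are bounded from $\cH^s$ to $\cH^{s-m}$, and that $G^N$ acts on $\cH^s$ with locally bounded norm.

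\begin{definition}[Decay Rate]\label{def:rate}
A unitary representation $\pi$ of $G$ has \emph{decay rate} $\delta\geq0$ if there are $s\in\mathbb N$ and $C>0$ such that
\[
|\langle v,\pi(g)u\rangle|\le Ce^{-\delta t(g)}\|v\|_s\|u\|_s
\]
for all smooth $u,v$ and all $g\in G$. We denote the supremum of all rates by $\delta(\pi)$.
\end{definition}

For irreducible $\pi$, the Casselman--Wallach theorem~\cite[Chap.~11]{Wal} shows that $\delta(\pi)$ can be computed from the $K$-finite vectors.

For $0\le\delta<\rho$, let $\phi_\delta$ be the spherical function of weight $\delta$. By~\cite[Chap.~IV]{Hel}, it is positive and bi-$K$-invariant, and it satisfies
\begin{equation}\label{eq:phi}
\phi_\delta\asymp e^{-\delta t}\,,\qquad\phi_\delta(g^{-1})=\phi_\delta(g)\,,\qquad\int_K\phi_\delta(gkh)\,\dd k=\phi_\delta(g)\phi_\delta(h)\,.
\end{equation}
For $h\in C_{\rm c}(G)$, set $h^\sharp(g):=\sup_{k,k'\in K}|h(kgk')|$.

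\begin{lemma}\label{lem:CHH}
Let $0\le\delta<\rho$ and let $\pi$ be a unitary representation such that $\langle v,\pi(\cdot)v\rangle=O(e^{-\delta t})$ for a dense set of vectors $v$. If $\pi'$ is weakly contained in $\pi$, then
\begin{equation}\label{eq:CHH}
\|\pi'(h)\|\le\int_Gh^\sharp\phi_\delta\,\dd g\,,\qquad|\langle w,\pi'(g)v\rangle|\le(d_\tau d_{\tau'})^2\,\|v\|\|w\|\,\phi_\delta(g)\,,
\end{equation}
for all $h\in C_{\rm c}(G)$ and all vectors $v,w$ of $K$-types $\tau,\tau'$, whose dimensions are $d_\tau,d_{\tau'}$.
\end{lemma}

\begin{proof}
Put $c:=\int h^\sharp\phi_\delta$. By \eqref{eq:phi}, integration against $\phi_\delta$ is multiplicative for the convolution of bi-$K$-invariant functions. Hence $\langle v,\pi(h^**h)^nv\rangle\le C_v\,c^{2n}$ for all $n$ and all $v$ in the dense set. The spectral theorem gives $\|\pi(h)\|\le c$, and this bound passes to $\pi'$.

The projector onto the type $\tau$ is $\pi'(e_\tau)$, for a function $e_\tau$ on $K$ with $|e_\tau|\le d_\tau^2$. Applying the first bound to $e_{\tau'}*h*e_\tau$, we obtain
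\[
|\langle w,\pi'(h)v\rangle|\le(d_\tau d_{\tau'})^2\|v\|\|w\|\int_G|h|\phi_\delta\,\dd g\,.
\]
The second bound follows by letting $h$ concentrate at $g$.
\end{proof}

The lemma applies to the regular representation for every $\delta<\rho$, since vectors in $C_{\rm c}(G)$ have compactly supported coefficients.

\subsection{Non-Tempered Unitary Representations}

Fix $x_0\in\Sph$ and let $M\subset K$ be its stabiliser. For an irreducible representation $(\sigma,W_\sigma)$ of $M$, let $C_\sigma$ be the space of smooth maps $u\colon K\to W_\sigma$ with $u(km)=\sigma(m)^{-1}u(k)$. Denote its $K$-finite part by $C_\sigma^{\rm fin}$ and the $L^2(K)$ inner product by $\langle\cdot,\cdot\rangle_K$. For $\nu\in\R$, extend $u$ to $G$ by
\begin{equation}\label{eq:ext}
u_\nu\big(k\exp(sx_0)n\big):=e^{-(\rho+\nu)s}u(k)\,,\qquad s\in\R\,,\quad n\in\exp\g_+(x_0)\,,
\end{equation}
and set $(I_\nu(g)u)(k):=u_\nu(g^{-1}k)$. Then
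\begin{equation}\label{eq:Poisson}
|u_\nu(g^{-1}k)|\le\|u\|_\infty\,P(go,kx_0)^{\rho+\nu}\,,\qquad P(z,x):=\frac{1-|z|^2}{|z-x|^2}\,,
\end{equation}
where $\HH$ is realised as the unit ball in $\p$.

The classification of the unitary dual shows that every non-tempered irreducible unitary representation of $G$ lies in a complementary series or at its end. We use this in the following form.

\begin{proposition}[\cite{Hirai,Thi,KS,BSB}]\label{prop:dual}
Let $\pi$ be irreducible, unitary and non-tempered. Then there are $\sigma$, a number $\nu\in(0,\rho]$ and operators $J_\mu$ on $C_\sigma^{\rm fin}$, for $0\le\mu\le\nu$, with the following properties:
\begin{itemize}\itemsep0em
\item[(i)] On each $K$-type, $J_\mu$ is a scalar that depends continuously on $\mu$, equals $1$ at $\mu=0$ and is strictly positive for $\mu<\nu$.
\item[(ii)] The functions $g\mapsto\langle J_\mu v,I_\mu(g)u\rangle_K$ are the $K$-finite matrix coefficients of a unitary representation on the completion of $C^{\rm fin}_\sigma/\ker(J_\mu)$. For $\mu=\nu$, this representation is $\pi$.
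\item[(iii)] One has $\delta(\pi)=\rho-\nu$. If all $K$-finite coefficients of $\pi$ are $O(e^{-\delta t})$, then $\nu\le\rho-\delta$.
\end{itemize}
\end{proposition}

Here $J_\mu$ is the normalised Knapp--Stein operator, and (iii) identifies the leading exponent of a Langlands quotient, see~\cite[Chap.~VIII]{Knapp}.

\begin{examples}
We use the dictionary between fields and representations of~\cite{BBB,Sun}, at unit de Sitter radius.
\begin{itemize}\itemsep0em
\item[(i)] A scalar of mass $m>0$ has $\delta(\pi)=\rho-\mathrm{Re}\sqrt{\rho^2-m^2}$.
\item[(ii)] Tempered representations have $\delta(\pi)\geq\rho$. Among irreducible representations, only the trivial one has $\delta(\pi)=0$.
\item[(iii)] For $d=3$, each helicity of the photon and of the graviton is a discrete series representation, with $\delta(\pi)=2$ and $\delta(\pi)=3$, respectively. For $d\geq4$, both fields have $\delta(\pi)=2$.
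\end{itemize}
\end{examples}

\section{The Quantisation of Linearised Gravity on de Sitter Space}\label{sec:quant}

\subsection{Fock Space and Hadamard Vectors}

Once the local gauge freedom is fixed, the one-particle space of the graviton and of finitely many free matter fields is a finite sum $\bigoplus_a\varpi_a$ of non-trivial irreducible unitary representations. The Bunch--Davies Fock space $\mathcal F$ is the orthogonal sum of the $G$-invariant sectors $\mathcal F_{\mathbf n}$ with $n_a$ particles of species $a$. Let $\mathcal F_>$ be the sum of the sectors with $\sum_an_a\delta(\varpi_a)>d$. Only finitely many sectors are omitted. Write $L_1$ for the operator $L$ of the one-particle space and $\dd\Gamma$ for second quantisation.

\begin{definition}[Hadamard Vectors]
A vector $\Psi\in\mathcal F$ is \emph{Hadamard} if $\langle\Psi,\dd\Gamma(L_1^k)\Psi\rangle<\infty$ for all $k\in\mathbb N$. We denote by $\mathcal D$ the Fr\'echet space of Hadamard vectors in $\mathcal F_>$, and by $\mathcal D_{\rm fin}\subset\mathcal D$ the subspace of vectors with bounded particle number.
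\end{definition}

In a single sector, the Hadamard vectors are exactly the vectors that are smooth for $G^N$.

\begin{remark}
For a neutral Klein--Gordon field, this is the usual Hadamard condition on the two-point function. Indeed, the Bunch--Davies modes are eigenvectors of $L_1$, with eigenvalues $\lambda_j$, and the definition says that $\|a_j\Psi\|$ decays faster than any power of $\lambda_j$. The modes and their derivatives grow polynomially in $\lambda_j$. Moreover, $\langle\Psi,a_ia_j\Psi\rangle$ is symmetric in $i,j$ and bounded by $(\|\Psi\|+\|a_i\Psi\|)\|a_j\Psi\|$. Hence the normal-ordered two-point function is smooth. Conversely, $\|a_j\Psi\|^2$ is recovered by pairing the Cauchy data of that function with the modes, so smoothness implies rapid decay.
\end{remark}

\subsection{Group Averaging}

From now on, $\pi_i$, $\delta_i$, $\V$ and $U$ are as in the Main Theorem. We let $\cH$ be the tensor product of the $\pi_i$, regard $\g\subset\g^N$ as the diagonal, and set $\delta:=\sum_i\delta_i>d$.

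\begin{proposition}\label{prop:conv}
There are $s_0\in\mathbb N$ and $C>0$ such that
\begin{equation}\label{eq:decay}
\|U(g)u\|_{-s_0}\le Ce^{-\delta t(g)}\|u\|_{s_0}\,.
\end{equation}
Consequently, $\eta u:=\int_GU(g)u\,\dd g$ converges in $\cH^{-s_0}$, and $B(v,u)=\langle v,\eta u\rangle$ is a continuous Hermitian form on $\V$. It is $G$-invariant in each entry, and $\g\V\subset\ker(\eta)$.
\end{proposition}

\begin{proof}
Let $L_{(i)}$ be the operator $L$ of the $i$-th factor. Definition~\ref{def:rate} says that
\begin{equation}\label{eq:opnorm}
\big\|L_{(i)}^{-s/2}\pi_i(g)L_{(i)}^{-s/2}\big\|\le Ce^{-\delta_it(g)}
\end{equation}
for some $s$. Operator norms multiply under tensor products, and the $L_{(i)}$ commute and satisfy $L_{(i)}\le L$. This gives \eqref{eq:decay} with $s_0=Ns$. Hermiticity and invariance follow from unimodularity. Differentiating the identity $\eta\,U(g)u=\eta u$ gives the last claim.
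\end{proof}

\section{Complete Gauge Fixing}\label{sec:gauge}

In this section we construct a projector on $\V$ with kernel $\g\V$. The only input is the estimate \eqref{eq:decay}. The guiding picture is that each point of $\HH$ is a rest frame. A state at high frequency selects the frame in which its energy is minimal, and this fixes the gauge unless all the high frequencies sit at a single boundary point. We show that the exceptional configurations do not contribute.

\subsection{Microlocalisation at the Conformal Boundary}\label{sec:micro}

Let $\cA^m$ be the space of linear maps $A\colon\V\to\V$ such that $A$ and all its iterated commutators with elements of $\g^N$ are bounded from $\cH^s$ to $\cH^{s-m}$, for every $s\in\mathbb Z$. These bounds define the topology of $\cA^m$. We have $\cA^m\cA^{m'}\subset\cA^{m+m'}$ and $\mathcal U_m(\g^N)\subset\cA^m$, and conjugation by $U(g)$ preserves $\cA^m$. The identity $[Y,L^{-1}]=-L^{-1}[Y,L]L^{-1}$ shows that $L^{-1}\in\cA^{-2}$.

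For $x\in\Sph$, $s\in\mathbb Z$ and $k\in\mathbb N$, we measure concentration at $x$ by the norm
\[
|v|_{x,s,k}:=\max\big\{\|Y_1\cdots Y_jv\|_s\;:\;0\le j\le k\,,\ \ Y_i\in\q(x)^N\,,\ \ |Y_i|\le1\big\}\,.
\]
All constants below are independent of $x$.

\begin{lemma}\label{lem:conc}
\begin{itemize}\itemsep0em
\item[(i)] If $A$ ranges over a bounded subset of $\cA^m$, then $|Av|_{x,s-m,k}\le C|v|_{x,s,k}$.
\item[(ii)] If $g\in\exp(tx)K$ with $t\geq0$, then $|U(g)u|_{x,-s_0,k}\le Ce^{-\delta t}\|u\|_{s_0+k}$.
\end{itemize}
\end{lemma}

\begin{proof}
Claim (i) is the Leibniz rule. For (ii), write $YU(g)=U(g)\,\mathrm{Ad}(g^{-1})Y$. The map $\mathrm{Ad}(g^{-1})$ does not increase the length of vectors in $\q(x)$, so the claim follows from \eqref{eq:decay}.
\end{proof}

\begin{proposition}[Microlocal Partition of Unity]\label{prop:partition}
There are a finite set $\mathsf A$, vectors $\xi_\alpha\in\p$ and operators $E_\alpha\in\cA^0$, for $\alpha\in\mathsf A$, such that $\sum_\alpha E_\alpha=1$ and, for all $s$, $j$ and $k$,
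\begin{equation}\label{eq:gain}
|E_\alpha v|_{x,s+j,k}\le C|v|_{x,s,k+j}\qquad\text{whenever }x\in\Sph\,,\quad|\xi_\alpha-x|\geq\tfrac14\,.
\end{equation}
\end{proposition}

\begin{proof}
For $e\in\p$, embedded diagonally in $\g^N$, set
\[
Z_e:=-\tfrac12[e,L]=\sum_{a,b}([e,Y_a],Y_b)\,Y_aY_b\,,\qquad Q_e:=\tfrac12\big(L^{-1}Z_e+Z_eL^{-1}\big)\,.
\]
Then $Q_e\in\cA^0$ is symmetric. We first show that it acts as the scalar $(e,x)$, to leading order, on vectors concentrated at $x$.

Choose the basis $(Y_a)$ adapted to the splitting $\g_-(x)^N\oplus\q(x)^N$. By \eqref{eq:bracket}, the terms of $R:=Z_e-(e,x)L$ with both factors in $\g_-(x)^N$ cancel. After reordering the remaining ones, we obtain
\[
R=A_0+\sum_{Y_a\in\q(x)^N}A_aY_a\,,
\]
with $A_0$ and $A_a$ in a bounded subset of $\mathcal U_1(\g^N)$. Thus $|Rv|_{x,s-1,k}\le C|v|_{x,s,k+1}$. Since $Q_e-(e,x)=\frac12(L^{-1}R+RL^{-1})$, Lemma~\ref{lem:conc}(i) gives
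\begin{equation}\label{eq:Q}
\big|\big(Q_e-(e,x)\big)v\big|_{x,s+1,k}\le C|v|_{x,s,k+1}\,.
\end{equation}

Let $e_0,\dots,e_d$ be an orthonormal basis of $\p$ and put $\varepsilon:=(8\sqrt{d+1})^{-1}$. Choose finitely many real functions $\vartheta_p\in C_{\rm c}^\infty(\R)$, with $\vartheta_p$ supported in $[c_p-\varepsilon,c_p+\varepsilon]$, whose sum is $1$ on the spectra of all the $Q_{e_i}$. For $\alpha=(p_0,\dots,p_d)$, define
\[
E_\alpha:=\vartheta_{p_0}(Q_{e_0})\cdots\vartheta_{p_d}(Q_{e_d})\,,\qquad\xi_\alpha:=\sum_ic_{p_i}e_i\,.
\]
These operators belong to $\cA^0$ by Lemma~\ref{lem:calc}, and their sum is $1$. If $|\xi_\alpha-x|\geq\frac14$, then $|c_{p_i}-(e_i,x)|\geq2\varepsilon$ for some $i$. Hence $\vartheta_{p_i}(c)=\widetilde\vartheta(c)\,(c-(e_i,x))^j$, where $\widetilde\vartheta$ stays in a bounded subset of $C_{\rm c}^\infty(\R)$ as $x$ varies. Applying \eqref{eq:Q} $j$ times, together with Lemmas~\ref{lem:conc}(i) and~\ref{lem:calc}, proves \eqref{eq:gain}.
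\end{proof}

\subsection{An Operator-Valued Poincar\'e--Hopf Formula}

Fix a torsion-free cocompact lattice $\Gamma\subset G$, which exists by~\cite{Bor}. It is an auxiliary device and will be averaged away at the end. Let $0<r\le\frac18$ be smaller than the injectivity radius of $\Gamma\backslash\HH$. Choose $g_1,\dots,g_m\in G$ and non-negative functions $b_j\in C_{\rm c}^\infty(\HH)$, supported in the open balls of radius $r$ around $g_jo$, such that
\[
\sum_{\gamma\in\Gamma}\psi_\gamma=1\,,\qquad\text{where}\quad\psi:=\sum_jb_j\,,\quad\psi_\gamma:=\psi\circ\gamma^{-1}\,.
\]
A \emph{site} is a pair $y=(\gamma,j)$. To a site we attach
\[
g_y:=\gamma g_j\,,\qquad b_y:=b_j\circ\gamma^{-1}\,,\qquad E_{y,\alpha}:=U(g_y)E_\alpha U(g_y)^{-1}\,.
\]
Let $\xi_{y,\alpha}$ be the vector field on the ball of radius $r$ around $g_yo$ obtained from $(g_y)_*\xi_\alpha$ by radial parallel transport. A \emph{labelling} $\ba$ assigns an element $\alpha_y\in\mathsf A$ to every site, and it defines the smooth vector field
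\[
\xi_{\ba}:=\sum_yb_y\,\xi_{y,\alpha_y}\,.
\]

We now average over labellings. For $z\in\HH$, let $\mathsf Y(z)$ be the set of sites with $z\in\mathrm{supp}(b_y)$. It contains at most one site for each $j$, so we may order it by increasing $j$. The germ of $\xi_\ba$ at $z$ depends only on the labels of these sites. Suppose that $\omega_\ba$ is a family of smooth forms whose germ at $z$ depends only on the same labels. Define the operator-valued form
\begin{equation}\label{eq:E}
\mathbb E[\omega](z):=\sum_{\ba\in\mathsf A^{\mathsf Y(z)}}\omega_\ba(z)\,\mathbf E_{z,\ba}\,,\qquad\mathbf E_{z,\ba}:=\prod_{y\in\mathsf Y(z)}E_{y,\alpha_y}\,,
\end{equation}
with the product taken in the above order.

For $z'$ near $z$ we have $\mathsf Y(z')\subset\mathsf Y(z)$. Since $\sum_\alpha E_{y,\alpha}=1$, using $\mathsf Y(z)$ in place of $\mathsf Y(z')$ does not change $\mathbb E[\omega](z')$. No commutativity is needed for this. Thus $\mathbb E[\omega]$ is locally a finite sum of smooth forms multiplied by fixed operators, and $\mathbb E$ commutes with $\dd$. If $\omega$ does not depend on $\ba$, then $\mathbb E[\omega]=\omega\cdot1$.

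Let $\Phi$ be the lift to $T\HH$ of a Thom form of $T(\Gamma\backslash\HH)$, see~\cite[\S6]{BT}. It is a closed, $\Gamma$-invariant $(d+1)$-form with fibre integral $1$, and we take it to be supported in $\{|\xi|\le\frac14\}$. Let $\zeta$ be a smooth radial vector field on $\HH$ that equals $-\partial_t$ for $t\geq1$ and whose only zero is a non-degenerate sink at $o$. Then $\zeta^*\Phi$ has compact support, and its integral is the index of that zero:
\begin{equation}\label{eq:index}
\int_\HH\zeta^*\Phi=(-1)^{d+1}\,.
\end{equation}
With the linear homotopy $H_\ba(\lambda,z):=(1-\lambda)\zeta(z)+\lambda\xi_\ba(z)$, set
\[
\Xi_\ba:=\int_0^1\partial_\lambda\lrcorner\,H_\ba^*\Phi\,\dd\lambda\,,\qquad\Theta:=\mathbb E[\xi_\ba^*\Phi]\,,\qquad\Xi:=\mathbb E[\Xi_\ba]\,.
\]
The homotopy formula $\xi_\ba^*\Phi-\zeta^*\Phi=\dd\Xi_\ba$ and the $\Gamma$-equivariance of the construction of $\Theta$ give
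\begin{equation}\label{eq:PH}
\Theta=\zeta^*\Phi\cdot1+\dd\Xi\,,\qquad\qquad\gamma^*\Theta=U(\gamma)\,\Theta\,U(\gamma)^{-1}\quad\text{for }\gamma\in\Gamma\,.
\end{equation}

The key estimate says that both $\Theta u$ and $\Xi u$ decay in every Sobolev norm, when viewed from a nearby frame. Forms are measured pointwise with the hyperbolic metric.

\begin{lemma}\label{lem:key}
For all $s\in\mathbb N$ and $r_0>0$ there is $C>0$ such that
\[
\|U(h)^{-1}\Theta(z)u\|_s+\|U(h)^{-1}\Xi(z)u\|_s\le Ce^{-\delta t(z)}\|u\|_{s+2s_0}
\]
for all $u\in\V$, $z\in\HH$ and $h\in G$ with $\mathrm{dist}(ho,z)\le r_0$.
\end{lemma}

\begin{proof}
The estimate is clear on the compact set $\{t\le2\}$, so assume $t(z)\geq2$. The forms $\xi_\ba^*\Phi$ and $\Xi_\ba$ are bounded uniformly in $z$ and $\ba$. Indeed, $\Phi$ is $\Gamma$-invariant with cocompact support, and $\zeta$ and $\xi_\ba$ are bounded together with their covariant derivatives. The number of terms in \eqref{eq:E} is at most $|\mathsf A|^m$. It is therefore enough to estimate $U(h)^{-1}\mathbf E_{z,\ba}u$ for the labellings that contribute.

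Suppose first that $|\xi_{y,\alpha_y}-\zeta|<\frac14$ at the centre $g_yo$, for every $y\in\mathsf Y(z)$. Since $|\nabla\zeta|\le\coth t<2$ for $t\geq1$, and $r\le\frac18$, we get $|\xi_\ba-\zeta|<\frac12$ near $z$. Then $|H_\ba|>\frac12$ near $z$, so both $\xi_\ba^*\Phi$ and $\Xi_\ba$ vanish there.

For a contributing labelling, there is thus a site $y\in\mathsf Y(z)$ with $|\xi_{y,\alpha_y}-\zeta|\geq\frac14$ at $g_yo$. Write $g_y^{-1}\in\exp(tx)K$, where $t=t(g_y)$ and $x\in\Sph$. The unit vector $(g_y)_*x$ points from $g_yo$ to $o$, so it equals $\zeta(g_yo)$. Hence $|\xi_{\alpha_y}-x|\geq\frac14$. Now
\[
U(g_y)^{-1}\mathbf E_{z,\ba}\,u=A\,E_{\alpha_y}A'\,U(g_y^{-1})u\,,
\]
where $A$ and $A'$ are products of at most $m$ conjugates of the $E_\alpha$ by the elements $U(g_y^{-1}g_{y'})$, with $y'\in\mathsf Y(z)$. The elements $g_y^{-1}g_{y'}$ range over a finite set, because $\Gamma$ is discrete. So $A$ and $A'$ range over a finite subset of $\cA^0$. By \eqref{eq:gain} and Lemma~\ref{lem:conc},
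\[
\|U(g_y)^{-1}\mathbf E_{z,\ba}u\|_s\le C\,|U(g_y^{-1})u|_{x,-s_0,s+s_0}\le Ce^{-\delta t(g_y)}\|u\|_{s+2s_0}\,.
\]
Finally, $|t(g_y)-t(z)|\le r$, and $h^{-1}g_y$ stays in a compact subset of $G$.
\end{proof}

\subsection{The Gauge Projector}

\begin{theorem}[Complete Gauge Fixing]\label{thm:gauge}
There is an operator $\F\in\cA^0$ such that, for every $u\in\V$, the integral
\[
\T u:=\int_G\F\,U(g)u\,\dd g=\F\eta u
\]
converges absolutely in $\V$. The map $\T\colon\V\to\V$ is continuous and has the following properties:
\begin{itemize}\itemsep0em
\item[(i)] $\T u-u\in\g\V$ for all $u\in\V$;
\item[(ii)] $\T^2=\T$ and $\ker(\T)=\ker(\eta)=\g\V$.
\end{itemize}
Hence $\V=\mathrm{ran}(\T)\oplus\g\V$, and every gauge class has a unique representative in $\mathrm{ran}(\T)$.
\end{theorem}

\begin{proof}
\emph{Step 1: Summation over the lattice.} Set $\F_0:=(-1)^{d+1}\int_\HH\psi\,\Theta$. This is a finite linear combination of the products $\mathbf E_{z,\ba}$, so $\F_0\in\cA^0$. By the equivariance in \eqref{eq:PH},
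\begin{equation}\label{eq:F0}
\F_0U(\gamma)^{-1}u=(-1)^{d+1}U(\gamma)^{-1}\int_\HH\psi_\gamma\,\Theta u\,.
\end{equation}
By Lemma~\ref{lem:key}, the $\cH^s$-norm of this vector is at most $Ce^{-\delta t(\gamma)}\|u\|_{s+2s_0}$. Since $\delta>d$, we have $\sum_\gamma e^{-\delta t(\gamma)}<\infty$. So the sum of \eqref{eq:F0} over $\Gamma$ converges absolutely in $\V$.

Now insert the first identity of \eqref{eq:PH}, integrate by parts and use
\[
\dd\psi_\gamma=\sum_{\gamma'}(\psi_{\gamma'}\dd\psi_\gamma-\psi_\gamma\dd\psi_{\gamma'})\,.
\]
This yields
\[
\int_\HH\psi_\gamma\,\Theta u=\kappa_\gamma u-\sum_{\gamma'}w_{\gamma,\gamma'}\,,
\]
where
\[
\kappa_\gamma:=\int_\HH\psi_\gamma\,\zeta^*\Phi\,,\qquad w_{\gamma,\gamma'}:=\int_\HH(\psi_{\gamma'}\dd\psi_\gamma-\psi_\gamma\dd\psi_{\gamma'})\wedge\Xi u\,.
\]
Only finitely many $\kappa_\gamma$ are non-zero, and $\sum_\gamma\kappa_\gamma=(-1)^{d+1}$ by \eqref{eq:index}. The vectors $w_{\gamma,\gamma'}$ are antisymmetric in $\gamma,\gamma'$, and they vanish unless $\gamma^{-1}\gamma'$ lies in a fixed finite set $\Gamma_0$. By Lemma~\ref{lem:key}, the family $U(\gamma)^{-1}w_{\gamma,\gamma'}$ is absolutely summable in $\V$. Antisymmetry then gives
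\[
\sum_{\gamma,\gamma'}U(\gamma)^{-1}w_{\gamma,\gamma'}=\frac12\sum_{\gamma_0\in\Gamma_0}\big(1-U(\gamma_0)^{-1}\big)\sum_\gamma U(\gamma)^{-1}w_{\gamma,\gamma\gamma_0}\,.
\]
We conclude that there are a finite set $\Gamma_1\subset\Gamma$ and continuous linear maps $R_\gamma\colon\V\to\V$ such that
\begin{equation}\label{eq:lattice}
\sum_{\gamma\in\Gamma}\F_0U(\gamma)^{-1}u=u+\sum_{\gamma\in\Gamma_1}\big(U(\gamma)-1\big)R_\gamma u\,.
\end{equation}

\emph{Step 2: Averaging over $G/\Gamma$.} Let $D\subset G$ be a relatively compact Borel set with $G=\bigsqcup_\gamma D\gamma$, let $|D|$ be its Haar measure, and put $\F:=\F_0/|D|$. By Step~1 and unimodularity, the integral
\begin{equation}\label{eq:average}
\int_G\F\,U(g)u\,\dd g=\frac1{|D|}\int_D\sum_\gamma\F_0U(\gamma)^{-1}U(h)^{-1}u\,\dd h
\end{equation}
converges absolutely in $\V$ and depends continuously on $u$. It equals $\F\eta u$, because $\F$ is bounded on $\cH^{-s_0}$.

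Let $(X_a)$ be a basis of $\g$. Write $g=\exp(Y)\exp(Y')$ with $Y\in\p$ and $Y'\in\mathfrak k$ chosen measurably and locally boundedly in $g$. Then use the identity
\[
U(\exp Y)-1=Y\int_0^1U(\exp\lambda Y)\,\dd\lambda\,,
\]
and the same identity for $Y'$. This gives $U(g)-1=\sum_aX_aC_a(g)$, where the $C_a(g)$ are continuous operators on $\V$ that are measurable and locally equicontinuous in $g$. Apply this to $U(h)^{-1}$ and to the $U(\gamma)$ with $\gamma\in\Gamma_1$. Inserting \eqref{eq:lattice} into \eqref{eq:average}, we obtain $\T u-u\in\sum_aX_a\V=\g\V$. This is (i).

\emph{Step 3: The kernel.} Proposition~\ref{prop:conv}, the identity $\T=\F\eta$ and (i) give, in this order,
\[
\g\V\subset\ker(\eta)\subset\ker(\T)\subset\g\V\,.
\]
So the three spaces coincide. Applying $\T$ to (i) yields $\T^2=\T$.
\end{proof}

\section{Absence of Ghosts}\label{sec:pos}

It remains to show that $B$ is non-negative. We first treat three non-tempered factors by deformation, and then the case of a tempered factor. The Main Theorem is reduced to these two cases in Section~\ref{sec:proof}.

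\subsection{Three-Point Gauge and Deformation}

\begin{proposition}\label{prop:three}
Let $\pi_1,\pi_2,\pi_3$ be irreducible, unitary and non-tempered, with parameters $(\sigma_j,\nu_j)$ as in Proposition~\ref{prop:dual}. If $\nu_1+\nu_2+\nu_3<\rho$, then $B\geq0$ on the algebraic tensor product of their $K$-finite vectors.
\end{proposition}

\begin{proof}
Let $C^{\rm fin}$ be the algebraic tensor product of the $C_{\sigma_j}^{\rm fin}$. It is uniformly dense in the space $C$ of smooth $M^3$-equivariant maps $K^3\to W_{\sigma_1}\otimes W_{\sigma_2}\otimes W_{\sigma_3}$. For $s\in[-1,1]$, let $u_s$ be the extension of $u\in C$ to $G^3$ given by \eqref{eq:ext} with the parameters $s\nu_j$. Let $I^s$ be the corresponding diagonal action of $G$. For $s\in[0,1]$, set $J^s:=J_{s\nu_1}\otimes J_{s\nu_2}\otimes J_{s\nu_3}$.

\emph{Step 1: The gauge slice.} Choose points $x_j=k_jx_0$ that form an equilateral triple on a great circle of $\Sph$, and put $\mathbf k:=(k_1,k_2,k_3)$. Since $d\geq2$, the $G$-orbit of $(x_1,x_2,x_3)$ is the set of all triples of distinct points, which has full measure in $\Sph^3$. The stabiliser $K_3$ fixes the centre $o$ of the ideal triangle with vertices $x_j$, so $K_3\subset K$. An element $l\in K_3$ acts on $\bigotimes_jW_{\sigma_j}$ by $\bigotimes_j\sigma_j(k_j^{-1}lk_j)$. Let $W$ be the subspace of fixed vectors. It is finite-dimensional and independent of $s$.

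For $f,u\in C$, the function $\langle f_{-s},u_s\rangle$ on $G^3$ is a density on $\Sph^3$. By uniqueness of the invariant measure on $G/K_3$, there is a constant $c>0$ such that
\begin{equation}\label{eq:slice}
\langle f,u\rangle_{K^3}=c\int_G\langle f_{-s}(h\mathbf k),u_s(h\mathbf k)\rangle\,\dd h\,.
\end{equation}

\emph{Step 2: Orbital integrals.} Define $O_su:=\int_Gu_s(g\mathbf k)\,\dd g$. By \eqref{eq:Poisson}, absolute convergence follows from that of
\[
\int_\HH\prod_jP(z,x_j)^{\Delta_j}\,\dd z\,,\qquad\Delta_j:=\rho+s\nu_j\,.
\]
Put $\Delta:=\sum_j\Delta_j$. With respect to Lebesgue measure on the ball, the integrand is comparable to $(1-|z|)^{\Delta-d-1}\prod_j|z-x_j|^{-2\Delta_j}$. This is integrable away from the points $x_j$ if $\Delta>d$. Polar coordinates show that it is integrable near $x_j$ if, in addition, $\Delta>2\Delta_j$. Both $\Delta-d$ and $\Delta-2\Delta_j$ are at least $\rho-\sum_j\nu_j>0$, so the integral converges. Its integrand is convex in $s$, hence dominated by the sum of its values at $s=\pm1$. So $O_su$ is continuous in $s$, and $O_s$ is continuous for the uniform norm.

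The substitution $g\mapsto gl$ with $l\in K_3$ shows that $O_su\in W$. Conversely, let $w\in W$ and let $\chi\in C_{\rm c}^\infty(G)$ be right-$K_3$-invariant with integral $1$. The formula $u_s(g\mathbf k):=\chi(g)w$, extended by equivariance and by zero off the open orbit, defines an element $u\in C$ with $O_su=w$. Since $W$ is finite-dimensional, density gives
\begin{equation}\label{eq:onto}
O_s(C^{\rm fin})=W\qquad\text{for all }s\in[-1,1]\,.
\end{equation}

\emph{Step 3: Deformation.} For $s\in[0,1]$ and $u,v\in C^{\rm fin}$, Equation~\eqref{eq:slice} and Fubini's theorem give
\[
B_s(v,u):=\int_G\langle J^sv,I^s(g)u\rangle_{K^3}\,\dd g=c\,\langle O_{-s}J^sv,O_su\rangle\,.
\]
By Proposition~\ref{prop:dual}(ii), each $B_s$ is Hermitian and $B_1=B$. For fixed $u$ and $v$, it is continuous in $s$. If $s<1$, then $J^s$ is bijective on $C^{\rm fin}$, so both $O_{-s}J^s$ and $O_s$ map onto $W$ by \eqref{eq:onto}. Hence $B_s$ has rank exactly $\dim(W)$ for $s<1$.

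Let $n_\pm(s)$ be the largest dimension of a subspace on which $\pm B_s$ is positive definite. Both functions are lower semicontinuous, and their sum equals $\dim(W)$ on $[0,1)$. They are therefore constant on this interval. Since $B_0(u,u)=c\|O_0u\|^2$, we have $n_-=0$ there. Letting $s\to1$ proves the claim.
\end{proof}

\subsection{Tempered Factors}

The following lemma is essentially known, \emph{cf.}~\cite{He,HLS}. We include the short proof in the form we need.

\begin{lemma}\label{lem:tempered}
Let $\pi$ and $\pi'$ be unitary representations and let $u=\sum_{i=1}^na_i\otimes b_i$, where the $a_i$ are smooth and $K$-finite. Suppose that the functions $f_{ij}:=\langle b_i,\pi'(\cdot)b_j\rangle$ are $O(e^{-\delta't})$, with $\delta'\geq0$. Then $B(u,u)$ converges absolutely and is non-negative in each of the following cases:
\begin{itemize}\itemsep0em
\item[(i)] $\pi$ is tempered and $\delta'>\rho$;
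\item[(ii)] $\pi$ is irreducible with a decay rate $\delta_1>\rho$, and $\delta_1+\delta'>d$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda$ be the left regular representation. For $\xi_i\in C_{\rm c}(G)$, the substitution $g=xy^{-1}$ gives
\begin{equation}\label{eq:regular}
\begin{aligned}
\sum_{i,j}\int_Gf_{ij}(g)\langle\xi_i,\lambda(g)\xi_j\rangle\,\dd g&=\sum_{i,j}\iint\overline{\xi_i(x)}\,\xi_j(y)f_{ij}(xy^{-1})\,\dd x\,\dd y\\
&=\Big\|\sum_j\int_G\xi_j(y)\,\pi'(y^{-1})b_j\,\dd y\Big\|^2\geq0\,.
\end{aligned}
\end{equation}

(i) Choose $\delta''<\rho$ with $\delta'+\delta''>d$. By the first bound in \eqref{eq:CHH}, applied to $\lambda$ and $\delta''$, the continuous radial cut-offs of $f_{ij}$ converge in the reduced group $C^*$-algebra $C_r^*(G)$. By \eqref{eq:regular}, their limits form a positive element $f$ of $M_n(C_r^*(G))$. Since $\pi$ is tempered, $\pi(f)\geq0$. By the second bound in \eqref{eq:CHH}, the integral $B(u,u)$ converges absolutely. It equals $\langle a,\pi(f)a\rangle$, where $a=(a_1,\dots,a_n)$.

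(ii) Decreasing $\delta'$ if necessary, we may assume $\delta'<\rho$. The representation $\pi$ is square integrable. By the Schur orthogonality relations, for a suitably normalised $K$-finite vector $a_0$ the map $a\mapsto\langle\pi(\cdot)a_0,a\rangle$ is an isometric intertwiner from $\pi$ to $\lambda$. Let $\xi_i=O(e^{-\delta_1t})$ be the image of $a_i$. The double integral in \eqref{eq:regular} converges absolutely, because \eqref{eq:phi} gives
\[
\iint e^{-\delta_1t(x)}e^{-\delta_1t(y)}\phi_{\delta'}(xy^{-1})\,\dd x\,\dd y=\Big(\int_Ge^{-\delta_1t}\phi_{\delta'}\,\dd g\Big)^2<\infty\,.
\]
It equals $B(u,u)$. It is also the limit of the integrals obtained by cutting off the $\xi_i$, and these are non-negative by \eqref{eq:regular}.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Main Theorem]
Statement (i) is Proposition~\ref{prop:conv}. We divide the rest into four steps.

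\smallskip
\emph{Step 1: Reduction to three factors.} Finite sums of tensor products of smooth $K$-finite vectors are dense in $\V$. This follows by applying spectral cut-offs of the $L_{(i)}$, which commute with $K$. By continuity, it suffices to prove (ii) for such a sum $u$.

If some $\delta_i>\rho$, then $\pi_i$ is irreducible by (b). Lemma~\ref{lem:tempered}(ii) applies, with $\pi'$ the product of the other factors.

Otherwise, we decrease the rates slightly so that all $\delta_i<\rho$, while still $\sum_i\delta_i>2\rho$. This forces $N\geq3$. If $N\geq4$, replace the two factors with the smallest rates $a$ and $b$ by their tensor product. When $a+b<\rho$, we give it the rate $a+b$. When $a+b\geq\rho$, the sum $a'$ of the other rates satisfies $a'\geq a+b$ and $a'+a+b>2\rho$, so $a'>\rho$. We then give the product a rate in $(2\rho-a',\rho)\cap[0,\rho)$.

Iterating, we reach three representations $\Pi_1,\Pi_2,\Pi_3$ that satisfy the hypothesis of Lemma~\ref{lem:CHH} with exponents $\delta_j<\rho$, where $\delta_1+\delta_2+\delta_3>d$. The vector $u$ is a finite sum of tensor products of $K$-finite vectors of the $\Pi_j$.

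\smallskip
\emph{Step 2: Positivity.} Write each $\Pi_j$ as a direct integral of irreducible representations. Almost all components are weakly contained in $\Pi_j$, and a $K$-finite vector decomposes into vectors with the same $K$-types. Let $u_\omega$ be the components of $u$, where $\omega=(\omega_1,\omega_2,\omega_3)$. By Lemma~\ref{lem:CHH},
\[
|\langle u_\omega,U_\omega(g)u_\omega\rangle|\le c(\omega)\,\phi_{\delta_1}(g)\phi_{\delta_2}(g)\phi_{\delta_3}(g)
\]
for an integrable function $c$. By Fubini's theorem, $B(u,u)$ is the integral over $\omega$ of $B(u_\omega,u_\omega)$.

Suppose that one of the three components is tempered, say the first. The relevant coefficients of the product of the other two decay with exponent $\delta_2+\delta_3>d-\delta_1>\rho$, so Lemma~\ref{lem:tempered}(i) applies. If none is tempered, Proposition~\ref{prop:dual}(iii) gives $\nu_j\le\rho-\delta_j$. Then $\sum_j\nu_j<\rho$, and Proposition~\ref{prop:three} applies. In both cases $B(u_\omega,u_\omega)\geq0$, which proves (ii).

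\smallskip
\emph{Step 3: Null states.} By (ii) and the Cauchy--Schwarz inequality, $B(u,u)=0$ is equivalent to $\eta u=0$. By Theorem~\ref{thm:gauge}, this is equivalent to $u\in\g\V$. This proves (iii).

\smallskip
\emph{Step 4: Solutions of the constraints.} Let $\ell$ be continuous and invariant. It vanishes on $\g\V$, so $\ell(u)=\ell(\T u)=\ell(\F\eta u)$. For each $n\geq1$, the functional $\ell\circ e^{-L/n}\circ\F$ is bounded on every $\cH^s$. It is therefore of the form $\langle w_n,\cdot\rangle$ with $w_n\in\V$. Hence
\[
B(w_n,u)=\ell(e^{-L/n}\T u)\longrightarrow\ell(\T u)=\ell(u)\,,
\]
which proves (iv).

Finally, the projectors onto symmetric or antisymmetric tensors are self-adjoint, continuous on $\V$, and commute with $U$. Applying them transfers (i)--(iv) to their ranges.
\end{proof}

\subsection{Fock Space and Sharpness}

\begin{corollary}\label{cor:Fock}
Group averaging converges absolutely on the space $\mathcal D$ of Hadamard vectors in $\mathcal F_>$, and it defines a continuous non-negative Hermitian form there. Its null space is the closure of $\g\mathcal D_{\rm fin}$. A vector in $\mathcal D_{\rm fin}$ is null if and only if it belongs to $\g\mathcal D_{\rm fin}$.
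\end{corollary}

\begin{proof}
The Main Theorem applies to each sector of $\mathcal F_>$, so we only need an estimate that is uniform in the sector. Let $\delta_*>0$ be a decay rate common to all species, and choose $N_0$ with $N_0\delta_*>d$. In a sector with at least $N_0$ particles, apply \eqref{eq:opnorm} to the first $N_0$ factors and unitarity to the others. The inequality between the arithmetic and geometric means gives
\[
\prod_{i\le N_0}L_{(i)}^s\le\sum_{i\le N_0}L_{(i)}^{sN_0}\le\dd\Gamma(L_1^{sN_0})\,.
\]
Hence, for $\Psi,\Psi'$ in that sector,
\[
|\langle\Psi,U(g)\Psi'\rangle|\le Ce^{-N_0\delta_*t(g)}\,\big\langle\Psi,\dd\Gamma(L_1^{sN_0})\Psi\big\rangle^{1/2}\big\langle\Psi',\dd\Gamma(L_1^{sN_0})\Psi'\big\rangle^{1/2}\,,
\]
with $C$ independent of the sector. There are only finitely many sectors with fewer than $N_0$ particles. Summing with the Cauchy--Schwarz inequality proves convergence and continuity, and shows that $B$ is the sum of its restrictions to the sectors. A vector is thus null if and only if all its components are. Since its truncations converge in $\mathcal D$, the remaining claims follow from (iii).
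\end{proof}

\begin{remark}\label{rem:sharp}
The threshold in (a) cannot be lowered. For a scalar field in the complementary series with $\delta(\pi)=\Delta$, put $N$ particles in the $K$-invariant mode. The group average of this state is $\int_G\phi_\Delta^N\,\dd g$, which diverges whenever $N\Delta\le d$. For negative norms at small weights, see~\cite{MY}.
\end{remark}

Above the threshold, absolute convergence alone does not imply positivity. Every sector with a non-zero physical Hilbert space contains ghosts outside the Hadamard class.

\begin{proposition}\label{prop:ghost}
Let $u\in\V$ satisfy $B(u,u)>0$. Then the closed span of $U(G)u$ contains a vector $u'$, smooth for the diagonal action $U$, such that $\langle u',U(\cdot)u'\rangle$ is integrable and
\[
\int_G\langle u',U(g)u'\rangle\,\dd g=-\rho^2B(u,u)<0\,.
\]
\end{proposition}

\begin{proof}
Averaging $u$ over $K$ does not change $B(u,u)$, so we may assume that $u$ is $K$-invariant. Then $\langle u,U(\cdot)u\rangle$ is an integrable, bi-$K$-invariant function of positive type. By the spherical inversion formula~\cite[Chap.~IV]{Hel}, the representation generated by $u$ is a direct integral of spherical principal series. Let $\Omega$ be the Casimir operator of $U$, normalised so that it corresponds to the non-negative Laplacian of $\HH$. On that representation, $\Omega\geq\rho^2$.

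Set $u':=(\Omega-\rho^2)^{1/2}u$. This vector is smooth for $U$, since the square root commutes with $U(G)$ and $u$ is smooth. Moreover,
\[
\langle u',U(g)u'\rangle=\langle u,U(g)(\Omega-\rho^2)u\rangle\,.
\]
The right-hand side is integrable because $\Omega u\in\V$. Its integral is $-\rho^2B(u,u)$, because $\Omega u\in\g\V$.
\end{proof}

\appendix
\section{Functional Calculus}\label{app}

\begin{lemma}\label{lem:calc}
Let $Q\in\cA^0$ be symmetric. Then $\vartheta\mapsto\vartheta(Q)$ maps bounded subsets of $C_{\rm c}^\infty(\R)$ to bounded subsets of $\cA^0$.
\end{lemma}

\begin{proof}
The operator $Q$ is bounded on every $\cH^s$, so the power series of $e^{\mathrm i\lambda Q}$ converges on each of these spaces and preserves $\V$. For $Y\in\g^N$, we have on $\V$
\[
[Y,e^{\mathrm i\lambda Q}]=\mathrm i\int_0^\lambda e^{\mathrm i\lambda'Q}\,[Y,Q]\,e^{\mathrm i(\lambda-\lambda')Q}\,\dd\lambda'\,.
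\]
Since $e^{\mathrm i\lambda Q}$ is unitary on $\cH$, iteration shows that its $j$-fold commutators with elements of $\g^N$ are bounded on $\cH$ by $C(1+|\lambda|)^j$. By the Leibniz rule, $e^{\mathrm i\lambda Q}$ and all these commutators are bounded on $\cH^s$, for each $s\in\mathbb N$, by a polynomial in $|\lambda|$. The same holds for their adjoints, and this gives the bounds for $s<0$. The claim follows from the formula $\vartheta(Q)=(2\pi)^{-1}\int\widehat\vartheta(\lambda)e^{\mathrm i\lambda Q}\,\dd\lambda$.
\end{proof}

\end{document}
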